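# Foliated complex Plateau problem. A direct proof of the Hartogs–Severi phenomenon for singular CR foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henkin and Michel showed that a compact connected hypersurface of a real analytic Levi-flat annulus of $\mathbb R^n\times\mathbb C^2$ bounds a real analytic set foliated by complex curves. We give a direct proof. The filling is read off from one Cauchy integral, whose rationality spreads by analytic continuation from the parameters with an empty section. Neither the moment condition nor the Harvey–Lawson theorem is used. Three supplementary assertions of the original statement, on the singular set and on coherence, are false. We give a counterexample and prove corrected versions.

**Résumé.** Nous démontrons directement le théorème de remplissage de Henkin et Michel, en propageant par prolongement analytique la rationalité d'une intégrale de Cauchy. Trois assertions complémentaires de l'énoncé original sont réfutées par un exemple, puis corrigées.

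**Keywords:** foliated complex Plateau problem, Hartogs–Severi phenomenon, divisors.

**Classification:** 32D15, 32C25, 32V25.

## 1. Statements

A closed real curve of $\mathbb C^2$ seldom bounds a complex curve. By the work of Wermer [We] and of Harvey and Lawson [HL], it bounds a holomorphic chain exactly when its moments vanish, that is, when every entire $1$-form has integral zero along it.

For functions, Severi [Se], followed by Brown [Br] and Bochner [Bo], found that such conditions become automatic in a compact real analytic family. Henkin and Michel [HM, Theorem 3] obtained the geometric counterpart, with curves in place of functions. Families of boundaries of higher dimension are studied in [DTZ]. The purpose of this article is to prove the theorem of Henkin and Michel without solving the boundary problem in each section.

Let $\mathbb E=\mathbb R^n\times\mathbb C^2$, $n\ge1$, with coordinates $(t,z,w)$, and let $\pi(t,z,w)=t$. The **sections** of a set $S$ are the sets $S_t=S\cap\pi^{-1}(t)$. Hausdorff measures are written $\mathcal H^d$, and a complex curve is allowed to be empty. A function is of class $CR^\omega$ if it is real analytic, and holomorphic in its complex variables.

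A **sheet** is a real analytic submanifold of dimension $n+2$ which is transverse to the planes $\pi^{-1}(t)$ and whose sections are complex curves. Locally it is a graph $w=f(t,z)$ or $z=f(t,w)$ with $f$ of class $CR^\omega$. A **real analytic Levi-flat annulus** is a real analytic subset of an open set which is locally a finite union of sheets. A submanifold is **embedded** in the annulus if, near each of its points, it is a hypersurface of one of these sheets.

A real analytic set $X$ of pure dimension $n+2$ is **oriented** if its manifold part is oriented outside a closed $\mathcal H^{n+2}$-null set. Its integration current is $[X]$. Regularity is meant in the CR sense: $\operatorname{Sing}X$ is the set of points near which $X$ is not a sheet.

**Theorem 1 (Hartogs–Severi phenomenon).** *Let $M\subset\mathbb E$ be a compact connected oriented submanifold of dimension $n+1$ and of class $C^r$, $r\in\mathbb N^*\cup\{\infty,\omega\}$. Suppose that $M$ is embedded in a real analytic Levi-flat annulus and that its sections have finite length. Then $\mathbb E\setminus M$ has exactly one oriented real analytic subset $X$ of pure dimension $n+2$ and finite volume whose sections are complex curves of finite area and which satisfies*
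$$d[X]=\pm[M].$$
*It has the following properties.*

*(a) $X$ is bounded and connected. Near $M$, the sheets containing $M$ form a single sheet, which $M$ divides into two sides. The set $X$ contains one side and meets the other in a nowhere dense subset.*

*(b) There is a compact set $A\subset M$ with $\mathcal H^{n+1}(A)=0$ such that, near each point of $M\setminus A$, $\overline X$ is a $C^r$ manifold with boundary $M$.*

*(c) The sheaf of $CR^\omega$ functions vanishing on $X$ is locally generated by one function $F$, whose zero set is $X$. Moreover, $X$ is the zero set of a real analytic function on $\mathbb E\setminus M$.*

*(d) Let $\Lambda$ be the set of points of $X$ at which the germ $F(t,\cdot,\cdot)$ has a multiple factor. Then $(\operatorname{Sing}X)_t=\operatorname{Sing}(X_t)\cup\Lambda_t$ for every $t$, and*
$$\mathcal H^n(\operatorname{Sing}X\setminus\Lambda)<\infty,\qquad \mathcal H^{n+1}(\Lambda)<\infty,\qquad \mathcal H^{n-1}(\pi(\Lambda))<\infty .$$

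Theorem 1 contains all of [HM, Theorem 3] except three assertions:

- $\mathcal H^n(\operatorname{Sing}X)<\infty$;
- $(\operatorname{Sing}X)_t=\operatorname{Sing}(X_t)$ whenever $\mathcal H^1(M_t)>0$;
- $X$ is coherent in the sense of Cartan [Ca].

These cannot be proved, as the next proposition shows. By (d), the first two hold once $\Lambda$ is removed. In place of the third, (c) gives coherence over the sheaf of $CR^\omega$ functions, together with the global equation that [HM] deduces from coherence.

**Proposition 2 (A filling with a double section).** *Take $n=1$ and put*
$$\Phi(t,s)=\Big(t,\ s+\frac1s,\ ts\Big),\qquad \Theta=\Big\{(t,s)\in\mathbb R\times\mathbb C^*:\ t^2+(|s|-2)^2<\frac94\Big\}.$$
*The torus $M=\Phi(\partial\Theta)$ satisfies the hypotheses of Theorem 1, with $r=\omega$ and a smooth annulus, and $X=\Phi(\Theta)\setminus M$. The curve $X_0$ is smooth, but $X$ fails to be a manifold along a subset of $X_0$ of positive area. In addition, $X$ is not coherent at $(0,2,0)$.*

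**Remarks.**

**1.** References to [HM] are to the arXiv text of 2011; I have not compared it with the journal version. That text also uses the word "oriented" in a narrower sense, which includes $\mathcal H^{n+1}(\operatorname{Sing}X)=0$. Proposition 2 rules out this reading of the theorem.

**2.** In [HM], transversality is stated as a property of Levi-flat annuli and is used throughout. We have put it in the definition because it cannot be dropped. Indeed, the manifold $\{(\cos u,\,z,\,z^{-1}+\sin u):u\in\mathbb R,\ \frac12<|z|<2\}$ has complex sections, and its hypersurface $M=\{|z|=1\}$ satisfies $\int_{M_t}w^2dz=\pm8\pi i\sqrt{1-t^2}$ for $|t|<1$. So this $M$ has no filling.

The proof in [HM] deforms $M$ and shows, with the Poincaré kernel, that the moments of the sections vanish. It then applies the Harvey–Lawson theorem to every section. The curves obtained are assembled by means of a mass estimate, a compactness theorem for holomorphic chains, and a version with parameters of Harvey and Lawson's construction. Their boundary regularity theorem is also needed.

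Here these steps are replaced by Lemmas 5, 6 and 7. We apply analytic continuation to the *rationality* of a Cauchy integral, on the whole of $\mathbb R^n\times\mathbb C$ at once. The contour can always be moved away from the pole, and moving it only adds finitely many residues, so no boundary value has to be taken. The result is a divisor which is analytic in $t$ from the outset and which extends across $M$ once one side of the annulus is subtracted. Multiplicity one and boundary regularity follow from this.

Several ingredients are borrowed. The function $R$ below is that of Harvey and Lawson [HL], [Ha], and Lemma 6 is a form of the rationality argument of Hadamard and E. E. Levi [Le] which they use. Moving the contour inside the annulus, and starting from the empty sections, are ideas of [HM]. Replacing a contour by a cutoff is the device of Ehrenpreis [Eh]. Lemmas 8, 9 and 10 adapt standard arguments on multiplicities, on the Poincaré–Lelong formula and on uniqueness (see [Ha]). The test for coherence in §2.2 is Cartan's [Ca].

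## 2. Proofs of the results

### 2.1. Proof of Theorem 1

A $CR^\omega$ germ is the restriction of a unique holomorphic germ of $\mathbb C^{n+2}$. The Weierstrass theorems and unique factorization therefore apply. A **divisor** on an open subset of $\mathbb E$ is given locally by a quotient of nonzero $CR^\omega$ functions, up to invertible ones. We write $|D|$ for the support of $D$, and $D_{\rm red}$ for the divisor obtained by replacing each nonzero multiplicity by $1$. We call $D$ reduced if $D=D_{\rm red}$.

Three standard facts will be used repeatedly.

**(A)** *A divisor on $\mathbb E$ with compact support is zero.* Indeed, a section of its support is a compact analytic subset of $\mathbb C^2$, hence finite, and a holomorphic function of two variables has no isolated zero.

**(B)** *A semianalytic set is locally connected and is a locally finite union of analytic submanifolds. If its dimension is at most $d$, its $\mathcal H^d$-measure is finite on compact subsets of the ambient open set* ([BM, §2], [Fe, 3.4.8–3.4.10]). By the rank theorem, an analytic map with discrete fibres on such a set cannot lower its dimension.

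**(C)** *A locally flat current of dimension $d$ whose support is $\mathcal H^d$-null is zero* [Fe, 4.1.20]. Locally integrable forms, locally rectifiable currents and their boundaries are locally flat.

#### 2.1.1. Preparation of the annulus

**Lemma 3.** *Let $g$ be a nonzero $CR^\omega$ germ at $a\in M$ on a sheet which contains $M$ near $a$. Then $M\cap\{g=0\}$ is $\mathcal H^{n+1}$-null near $a$.*

*Proof.* Use coordinates $(t,s)$ on the sheet, with $t$ in a ball and $s$ in a disc $\Delta$. Choose $s_0$ such that $g(\cdot,s_0)\not\equiv0$, and let $\Sigma$ be the zero set of this function. The set $\{g=0,\ t\notin\Sigma\}$ has discrete sections, so its dimension is at most $n$. The set $\Sigma$ is covered by countably many submanifolds $\Sigma'$ of dimension $n-1$. Each $M_t$ has zero area, so $M$ meets $\Sigma'\times\Delta$ in an $\mathcal H^{n+1}$-null set by Fubini's theorem. ∎

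**Lemma 4.** *A neighbourhood of $M$ in the sheets containing it is a bounded sheet $N$, homeomorphic to $M\times(-1,1)$ with $M=M\times\{0\}$. After a change of coordinates $(z,w)\mapsto(z-h(w),w)$, with $h$ a polynomial, $z$ is not constant on any nonempty open subset of a section of $N$.*

*Proof.* If two sheets contain $M$ near $a$, Lemma 3 shows that the equation of one vanishes on the other near $a$. So the germ of the sheet at $a$ is unique, and these germs glue along the compact set $M$. The resulting sheet is oriented by $dt=dt_1\wedge\dots\wedge dt_n$ and the complex orientation of its sections. Since $M$ is oriented too, it is two-sided. We take for $N$ a bounded tubular neighbourhood.

Fix $d$ with $2d>n+2$. Consider the open set of points $a\in N$ near which the section through $a$ is a graph $z=f(w)$. Associate with $a$ the coefficients of $w,\dots,w^d$ in the Taylor polynomial of order $d$ of $f$ at $w(a)$. This defines a smooth map into $\mathbb C^d$, which omits some value $(c_1,\dots,c_d)$ because $2d>\dim N$. Then $h(w)=\sum c_jw^j$ is suitable. ∎

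We work in the new coordinates. The set $X$ constructed below is bounded, so its properties are not affected by this change. Let $N^+$ and $N^-$ be the two components of $N\setminus M$, let $\Omega\supset N$ be an open set in which $N$ is closed, and fix $C>\sup_N|w|$.

Put $B=\mathbb R^n\times\mathbb C$ and $p(t,z,w)=(t,z)$. For $b=(t,\zeta)\in B$, the set $N(b)=N\cap p^{-1}(b)$ is closed and discrete in $N$. We count its points with the order of vanishing of $z-\zeta$ on $N_t$. Near any of its points $a$, the sheet $N$ is the divisor of a Weierstrass polynomial $W_a(b,w)$ in $w$. The roots of $W_a(b,\cdot)$, with their multiplicities, give the points of $N(b)$ close to $a$.

If $O\subset\mathbb E$ is open and $c:N\cap O\to\mathbb Z$ is locally constant, with support closed in $O$, we write $cN$ for the corresponding divisor on $O$.

#### 2.1.2. Construction of a divisor

A **cutoff** is a function $\chi\in C^\infty(N)$ such that $\chi-\mathbf 1_{N^+}$ has compact support in $N$. Let $K_\chi$ be the compact set of points near which $\chi$ is neither identically $0$ nor identically $1$, and let $U_\chi=B\setminus p(K_\chi)$. For $b=(t,\zeta)\in U_\chi$ and $|\eta|>C$, put
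$$
G_\chi(b,\eta)=\frac1{2\pi i}\int_{N_t}\omega\wedge d\chi,\qquad \omega=\frac{dz}{(z-\zeta)(\eta-w)}. \tag{1}
$$

A **monic quotient** is a quotient $R=P/Q$ of monic polynomials in $\eta$ whose coefficients are $CR^\omega$ functions of $b$. It is determined by its logarithmic derivative $\partial_\eta R/R$. Its divisor is that of the function $R(t,z,w)$.

**Lemma 5.** *(i) The open sets $U_\chi$ cover $B$.*

*(ii) Each $b_0\in U_\chi$ is the centre of a polydisc $U\subset\mathbb C^{n+1}$ such that $G_\chi$ extends holomorphically to $U\times\{|\eta|>C\}$.*

*(iii) Near each point $b_0$ of $U_\chi\cap U_{\chi'}$, the difference $G_\chi-G_{\chi'}$ is the logarithmic derivative of a monic quotient with divisor $(\chi-\chi')N$.*

*Proof.* (i) Given $b$ and any cutoff $\chi$, the set $K_\chi\cap N(b)$ is finite. Multiply $\chi$ by a smooth function which vanishes near these points and equals $1$ outside small compact neighbourhoods of them containing no other point of $N(b)$. The new cutoff $\chi'$ satisfies $b\in U_{\chi'}$.

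(ii) Write $b_0=(t_0,\zeta_0)$. Choose an open set $L\Subset N_{t_0}$ which contains $(K_\chi)_{t_0}$ and on whose closure $z\ne\zeta_0$. The normal retraction $\rho$ onto the curve $N_{t_0}\subset\mathbb C^2$ is real analytic. By transversality, $(t,x)\mapsto(t,\rho(x))$ is a diffeomorphism from a neighbourhood of $\overline L$ in $N$ onto an open subset of $\mathbb R^n\times N_{t_0}$. Its inverse gives a real analytic family of orientation-preserving embeddings $\varphi_t:L\to N_t$, with $\varphi_{t_0}=\mathrm{id}$.

There is a compact set $L'\subset L$ such that $(K_\chi)_t\subset\varphi_t(L')$ for all $t$ near $t_0$. For $x\in L\setminus L'$, the value $\chi(\varphi_t(x))$ is then independent of $t$. So $\chi\circ\varphi_t-\chi\circ\varphi_{t_0}$ has compact support in $L$. For $b$ near $b_0$ the form $\varphi_t^*\omega$ is smooth and closed on $L$, and Stokes' formula gives
$$
2\pi i\,G_\chi(b,\eta)=\int_L\varphi_t^*\omega\wedge d(\chi\circ\varphi_t)=\int_L\varphi_t^*\omega\wedge d(\chi\circ\varphi_{t_0}).
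$$
In the last integral, $t$ occurs only through the real analytic functions $z\circ\varphi_t$ and $w\circ\varphi_t$. These extend holomorphically in $t$, uniformly near $L'$. For complex $b$ close to $b_0$ we still have $z\circ\varphi_t\neq\zeta$ and $|w\circ\varphi_t|<C$ there, which proves (ii).

(iii) The function $c=\chi-\chi'$ has compact support, and it is locally constant and integer-valued near $N(b)$. Stokes' formula and the residue theorem on $N_t$ give
$$
G_\chi(b,\eta)-G_{\chi'}(b,\eta)=\sum_{a\in N(b)}\frac{c(a)}{\eta-w(a)}.
$$
For $b$ near $b_0$, this is the logarithmic derivative of the finite product $\prod_{a\in N(b_0)}W_a(b,\eta)^{c(a)}$. ∎

**Lemma 6.** *Let $U\subset\mathbb C^{n+1}$ be a polydisc and let $G$ be holomorphic on $U\times\{|\eta|>C\}$. Suppose that over a smaller polydisc $U'\subset U$, $G$ is the logarithmic derivative of a quotient $P/Q$ of monic polynomials in $\eta$ with holomorphic coefficients. Then the same is true over $U$.*

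*Proof.* Expand $G=\sum_{k\in\mathbb Z}s_k\eta^{-k-1}$. On $U'$, hence on $U$, we have $s_k=0$ for $k<0$, and $s_0$ is a constant integer. The function
$$
R=\eta^{s_0}\exp\Big(-\sum_{k\ge1}\frac{s_k}{k\,\eta^{k}}\Big)
$$
is holomorphic and has no zero on $U\times\{|\eta|>C\}$. Its logarithmic derivative is $G$, and it equals $P/Q$ over $U'$.

Let $\mathbb K$ be the fraction field of $\mathcal O(U)$. We seek a monic polynomial $Q_1$ of degree $\deg Q$ such that $Q_1R$ contains no negative power of $\eta$. This is a system of linear equations over $\mathbb K$ for the coefficients of $Q_1$. It has the solution $Q$ in the fraction field of $\mathcal O(U')$, which is an extension of $\mathbb K$. Therefore it has a solution in $\mathbb K$. After cancelling common factors, $R=P_1/Q_1$ with $P_1,Q_1\in\mathbb K[\eta]$ monic and coprime.

For $b$ outside a proper analytic subset of $U$, the polynomials $P_1(b,\cdot)$ and $Q_1(b,\cdot)$ are defined and have no common root. Since $R$ has neither zeros nor poles, all their roots lie in $\{|\eta|\le C\}$. Their coefficients are thus bounded, and hence holomorphic on $U$ by Riemann's extension theorem. ∎

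**Lemma 7.** *Near each point of $U_\chi$, the function $G_\chi$ is the logarithmic derivative of a monic quotient $R_\chi$. Outside a ball of $B$, $R_\chi=1$.*

*Proof.* Take a closed ball of $B$ containing $p(N)$. Its complement is connected and lies in $U_\chi$. There $G_\chi$ is analytic, and it vanishes for large $|t|$ because $N_t$ is then empty. So $G_\chi=0$ outside the ball.

Let $B_0$ be the set of points $b$ near which the first assertion holds for some $\chi$ with $b\in U_\chi$. By Lemma 5 (iii), it then holds for every such $\chi$. The set $B_0$ is open and nonempty. If $b\in\overline{B_0}$, choose $\chi$ and a small polydisc $U$ centred at $b$ by Lemma 5 (i) and (ii). This polydisc meets $B_0$, so Lemma 6 gives $b\in B_0$. Hence $B_0=B$. ∎

By Lemma 5 (iii), $\operatorname{div}R_\chi-\operatorname{div}R_{\chi'}=(\chi-\chi')N$ over $U_\chi\cap U_{\chi'}$. Consequently the formulas
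$$
D=\operatorname{div}R_\chi+(\mathbf 1_{N^+}-\chi)N,\qquad D'=\operatorname{div}R_\chi-\chi N\qquad\text{over }U_\chi \tag{2}
$$
define a divisor $D$ on $\mathbb E\setminus M$ and a divisor $D'$ on all of $\Omega$.

The support of $D$ is bounded. Indeed, $D$ vanishes over the complement of a ball of $B$, and the roots of a monic polynomial with continuous coefficients are locally bounded.

The multiplicity of $D'$ along $N$ is locally constant, hence equal to an integer $m$ because $N$ is connected. Thus
$$
D=Y+(m+\mathbf 1_{N^+})N\quad\text{on }\Omega\setminus M, \tag{3}
$$
where $Y=D'-mN$ is a divisor on $\Omega$ with multiplicity zero along $N$.

**Lemma 8.** *After possibly changing the signs of $D$ and $Y$ and exchanging $N^+$ with $N^-$, we have $m=0$ in (3), and $D$ and $Y$ are reduced.*

*Proof.* Suppose $m\notin\{0,-1\}$. Then $D_{\rm red}$ and $Y_{\rm red}+N$ agree on $\Omega\setminus M$. Together they define a nonzero divisor on $\mathbb E$ with compact support, contrary to (A).

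If $m=-1$, then $-D=-Y+\mathbf 1_{N^-}N$, so we may assume $m=0$. Now $D-D_{\rm red}$ and $Y-Y_{\rm red}$ agree on $\Omega\setminus M$. Together they define a divisor on $\mathbb E$ with compact support, which is zero by (A). ∎

We set $X=|D|$. This is a bounded real analytic subset of $\mathbb E\setminus M$, and
$$
X\cap\Omega=N^+\cup\big(|Y|\setminus M\big). \tag{4}
$$

#### 2.1.3. Boundary, uniqueness and connectedness

By (2), no local component of $D$, $Y$ or $Y+N$ contains an open piece of a line $p^{-1}(b)$. These three divisors are reduced. So each of them is given, near any point of its support, by a Weierstrass polynomial $F(b,w)$ whose discriminant $\delta(b)$ is not identically zero. We consider $F$ on a box $U\times\Delta$, where $U\subset B$ is the product of a ball and a disc, and the disc $\Delta$ contains all the roots.

**Lemma 9.** *The set $V=\{F=0\}$ has pure dimension $n+2$, and its sections are complex curves. With the orientation given by $dt$ and the complex orientation of the sections, $d[V]=0$ in $U\times\Delta$.*

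*Proof.* Over $\{\delta\ne0\}$, $V$ is locally a disjoint union of sheets $w=w_j(b)$. These are dense in $V$ by continuity of the roots. The remainder $\{F=\delta=0\}$ has finite fibres over $\{\delta=0\}$, so its dimension is at most $n+1$. The sections are curves because $F$ is monic.

Over $\{\delta\neq0\}$ we have $dF/F=\sum_j(dw-dw_j)/(w-w_j)$. Integrating first in $w$, we get for $U_1\Subset U$
$$
\int_{U_1\times\Delta}\Big|\frac{dF}F\Big|\le \mathrm{const}\int_{U_1}\sum_j(1+|dw_j|)\le \mathrm{const}\cdot\mathcal H^{n+2}\big(V\cap p^{-1}(U_1)\big),
$$
which is finite by (B). Hence $d(dF/F)-2\pi i[V]$ is a locally flat current of dimension $n+2$. It vanishes off $V$. By Cauchy's formula it also vanishes near the points of $V$ where $\delta\ne0$, since $(t,z,F)$ are coordinates there. By (C) it is zero. So $[V]$ is exact, and therefore closed. ∎

Thus $X$ has pure dimension $n+2$ and its sections are complex curves. The compact set $\overline X=X\cup M$ is locally contained in sets $\{F=0\}$, so $X$ has finite volume and every $X_t$ has finite area.

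By Lemma 9, $d[X]=0$ off $M$. On $\Omega$, (4) gives $[X]=[N^+]+[\,|Y|\,]$, because $|Y|\cap N$ is $\mathcal H^{n+2}$-null. The second term is closed by Lemma 9. As $M$ is connected, Stokes' formula on $N^+$ yields
$$d[X]=\pm[M].$$

Put $A=M\cap|Y|$. This set is compact. A local equation of $Y$ does not vanish identically on $N$, so $\mathcal H^{n+1}(A)=0$ by Lemma 3. Near a point of $M\setminus A$, (4) shows that $\overline X=N^+\cup M$. This proves (b). Formula (4) also proves (a), except for connectedness.

The next lemma holds in any coordinates, in particular in the original ones.

**Lemma 10.** *Let $Z$ be a real analytic subset of $\mathbb E\setminus M$ of pure dimension $n+2$ and finite volume, whose sections are complex curves of finite area. Let $T$ be a current of integration over $Z$ with a bounded measurable multiplicity $\theta$. If $dT=0$ in $\mathbb E$, then $\theta=0$ almost everywhere.*

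*Proof.* The sections of $Z$ have dimension $2$. So, by the rank theorem and analyticity, $Z$ is a sheet outside a closed null set. We discard this set in the integrals below and orient the sheet as in Lemma 9.

Each $Z_t$ is bounded. This follows from Lelong's inequality [Ch, §15]: a complex curve which is closed in a ball of radius $\varrho$ and passes through its centre has area at least that of a disc of radius $\varrho$.

Test $dT=0$ on the forms $g(t)\,dt\wedge\beta\, z^i\bar z^{\,j+1}w^k\,dz$. Here $g\in C_c^\infty(\mathbb R^n)$, and $\beta(z,w)$ runs through a sequence of test functions equal to $1$ on larger and larger balls. By Fubini's theorem, for almost every $t$,
$$
\int_{Z_t}\theta\,z^i\bar z^{\,j}w^k\,dz\wedge d\bar z=0\qquad\text{for all }i,j,k\ge0 .
$$
Fix such a $t$. The image under $z$ of the measure $\theta\,w^k\,dz\wedge d\bar z$ has compact support and annihilates all polynomials in $z,\bar z$, so it is zero. This means that for almost every $\zeta$,
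$$
\sum_{a\in Z_t,\ z(a)=\zeta}\theta(a)\,w(a)^k=0\qquad\text{for all }k\ge0 .
$$
The sum is finite for almost every $\zeta$, since $Z_t$ has finite area. By Vandermonde's determinant, all its coefficients $\theta(a)$ vanish.

Thus $\theta\,dz\wedge d\bar z=0$ almost everywhere on $Z_t$. By symmetry the same holds for $\theta\,dw\wedge d\bar w$, so $\theta=0$ almost everywhere. ∎

If $X'$ is a second filling, one of the currents $[X]\pm[X']$ is closed. Its multiplicity is $\pm1$ on the symmetric difference of $X$ and $X'$, which is open in $X\cup X'$. By Lemma 10 and purity of dimension, this difference is empty. This proves uniqueness.

Finally, let $Z$ be the union of the components of $X$ other than the one containing $N^+$. It is open and closed in $X$ by (B), and it avoids a neighbourhood of $M\setminus A$ by (4). So $d[Z]$ is supported in $A$, and it vanishes by (C). Lemma 10 gives $Z=\varnothing$, which completes the proof of (a).

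#### 2.1.4. Equations and singularities

Let $F$ be the Weierstrass polynomial of $D$ at a point of $X$, and divide by $F$ a $CR^\omega$ germ which vanishes on $X$. The remainder has degree less than $\deg F$, and it has $\deg F$ distinct roots wherever $\delta\ne0$. Hence it is zero. So every local equation of $D$ generates the ideal of $X$.

If $(F_i)$ are local equations of $D$ on an open cover of $\mathbb E\setminus M$, the functions $\log|F_i/F_j|^2$ form a real analytic cocycle. On an open subset of a Euclidean space, the sheaf of real analytic functions has vanishing first cohomology ([Ca], [Gr]). So this cocycle equals $u_j-u_i$, with $u_i$ real analytic. The functions $e^{u_i}|F_i|^2$ glue to a global equation of $X$. This proves (c).

If $(\partial_zF,\partial_wF)\ne0$ at a point of $X$, then $X$ is a sheet near that point. Conversely, if $X$ is a sheet, then $F$ divides its graph equation by (c), and so $(\partial_zF,\partial_wF)\ne0$. Hence $\operatorname{Sing}X$ is locally the set
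$$S_F=\{F=\partial_zF=\partial_wF=0\}.$$
The section $(S_F)_t$ consists of the singular points of the curve $\{F(t,\cdot,\cdot)=0\}$ and of its multiple components. This is the equality in (d).

Now let $F$ be any polynomial as in Lemma 9. Let $\Lambda_F$ be the union of the multiple components of the sections, that is, the set of points of $S_F$ which are not isolated in their section. The Cartan–Remmert theorem [Lo, Ch. V, §3] says that the points where a holomorphic map on an analytic set has a fibre of positive dimension form an analytic set. Applied with $t$ complex, it shows that $\Lambda_F$ is real analytic. We then have three bounds:

- $S_F\setminus\Lambda_F$ is semianalytic with discrete sections, so its dimension is at most $n$.
- $\Lambda_F\subset\{F=\delta=0\}$, so its dimension is at most $n+1$.
- If $t\in\pi(\Lambda_F)$, then $\delta(t,\cdot)\equiv0$. So $\pi(\Lambda_F)$ lies in an analytic set of dimension at most $n-1$.

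Cover $\overline X$ by finitely many boxes, each relatively compact in a box where the polynomials of $D$, or those of $Y$ and $Y+N$, are defined. By (3), near every point of $X$ the divisor $D$ is given by one of these finitely many polynomials. The estimates in (d) now follow from (B). Theorem 1 is proved. ∎

### 2.2. Proof of Proposition 2

Put $J(s)=s+1/s$. The map $\Phi:\mathbb R\times\mathbb C^*\to\mathbb E$ is proper, and its image is $V=\{w^2-tzw+t^2=0\}$. It is an immersion except at $(0,\pm1)$, and the only points it identifies are $(0,s)$ and $(0,1/s)$.

The section of $\partial\Theta$ at $t=0$ consists of the circles $|s|=\frac12$ and $|s|=\frac72$. They contain no pair $s,1/s$. So $\Phi$ embeds a neighbourhood of $\partial\Theta$ as a sheet. Each nonempty section of the torus $M$ consists of one or two analytic Jordan curves. The hypotheses of Theorem 1 are therefore satisfied.

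Near each of its points, $\Phi(\Theta)\setminus M$ coincides either with $V$ or with one sheet of $V$. It is closed in $\mathbb E\setminus M$, it and its sections have finite volume, and its boundary is $\pm[M]$ by Stokes' formula. By uniqueness it is $X$.

The section $X_0$ is open in the line $\{t=w=0\}$, so it is smooth. Take $s_0\ne\pm1$ with $\frac12<|s_0|<2$, and let $\sigma$ be the local inverse of $J$ with $\sigma(J(s_0))=s_0$. Near $a=(0,J(s_0),0)$, the set $X$ is the union of the two sheets
$$w=t\,\sigma(z)\qquad\text{and}\qquad w=t/\sigma(z).$$
Their tangent spaces at $a$ differ, so $X$ is not a manifold at $a$. These points $a$ fill an open subset of $X_0$. In particular $\mathcal H^1(\operatorname{Sing}X)=\infty$, and $(\operatorname{Sing}X)_0\neq\operatorname{Sing}(X_0)$.

Suppose that $X$ is coherent at $(0,2,0)=\Phi(0,1)$. Then finitely many real analytic functions $h_j$ generate its ideal at every nearby point. Extend them to holomorphic functions of $(t,z,w,z^*,w^*)$, where $z^*,w^*$ replace $\bar z,\bar w$. The identity
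$$h_j\big(t,J(s),ts,J(s'),ts'\big)=0$$
holds for $s'=\bar s$, hence for all $(t,s,s')$ near $(0,1,1)$. Take $s=s_0\neq1$ close to $1$, and $s'=1/\bar s_0$. The $h_j$ then vanish at the points
$$a_t=\big(t,\ J(s_0),\ ts_0,\ \overline{J(s_0)},\ t/\bar s_0\big),$$
which tend to the real point $a$ as $t\to0$.

On the other hand, the function $\big(w-t/\sigma(z)\big)\,\overline{\big(w-t\sigma(z)\big)}$ vanishes on $X$ near $a$. Its holomorphic extension takes at $a_t$ the value $-t^2|s_0-1/s_0|^2$, which is nonzero for $t\neq0$. So its real and imaginary parts cannot both belong to the ideal generated at $a$ by the $h_j$. This is a contradiction. ∎
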